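\documentclass[twocolumn,nofootinbib,prx]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\cn}[1]{\|#1\|_{\square}}

\begin{document}

\title{Sandwiched L-entropy: A genuine multipartite entanglement monotone with a geometric dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The latent entropy (L-entropy) was proposed as a measure of genuine multipartite entanglement, but it can increase under local operations and classical communication (LOCC). We construct a replacement, the sandwiched L-entropy, and prove that it is faithful and monotone on average for any number of parties, in finite and infinite dimensions. It is a geometric mean of additive monotones, each obtained by minimizing a replica invariant over local weights. For three parties it has exactly the same maximizers as the L-entropy. For more parties its upper bound is attained precisely by absolutely maximally entangled states. It also distinguishes isospectral states. On every random tensor network of large bond dimension, each additive monotone is given, up to a bounded error, by the Ryu--Takayanagi areas minus a fixed multiple of the minimal multiway cut. This yields a Page curve for a true monotone, and shows that the genuine multi-entropy of such a network forces an irreversible loss when Bell and GHZ states are distilled from many copies.
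\end{abstract}

\maketitle

\textit{Introduction.}---Entanglement shared among many parties is a resource for quantum networks and a probe of the geometry of holographic states. A pure state has genuine multipartite entanglement (GME) when it is entangled across every bipartition. The entropies of subsystems decide whether GME is present, but they do not determine its structure. For example, a three-party Haar random state and a triangle of Bell pairs can have the same entropies to leading order while being entangled in very different ways.

Basak, Malvimat and Yoon \cite{BMY} proposed the latent entropy (L-entropy) to quantify this structure for up to five parties, and Ref.~\cite{Ahn} extended it to any number. The L-entropy is the gap between the reflected entropy and its entropic upper bound. It is maximal on GHZ and 2-uniform states, is not a function of the subsystem spectra, and has a geometric dual. However, Gharahi \cite{Comment} showed that it can increase under a deterministic LOCC transformation, so it is not an entanglement measure.

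Known monotones retain only some of these features. The geometric mean of concurrences \cite{LiShang} and the recent polytope measure \cite{Polytope} are faithful GME measures, but depend only on the subsystem spectra. The multi-invariant monotones of Refs.~\cite{GJK,GJ} see beyond the spectra, but are bounded by one and do not vanish on all biseparable states. Vrana's functionals \cite{Vrana} are additive, and are defined through asymptotic representation theory. Mori and Yoshida \cite{MY} related the relative entropy of entanglement, which also does not single out GME, to a tripartite minimal surface. Closest to our work is the faithful monotone of Shekhar and Elkouss \cite{SE}, a measured relative entropy minimized over product reference states. It has been evaluated on networks of bipartite pure states, and for general states it bounds asymptotic rates only after regularization.

In this letter, we construct a GME measure that keeps the features of the L-entropy listed above and is provably monotone. Its building blocks are additive monotones in which a R\'enyi reflected entropy, or more generally a R\'enyi multi-entropy, enters with a negative sign. We compute them on every random tensor network of large bond dimension. To our knowledge, this is the first faithful GME monotone whose leading value on all such networks is known and is not a function of the Ryu--Takayanagi (RT) areas. All proofs not given in the text are in the Supplementary Material.

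\textit{GME and reflected entropy.}---We require a GME measure $\mathcal E$ on pure states to obey three conditions:
\begin{enumerate}
\item $\mathcal E$ vanishes exactly on the biseparable states.
\item Local unitaries leave $\mathcal E$ unchanged.
\item $\sum_i p_i\,\mathcal E(\psi_i)\le \mathcal E(\psi)$ whenever LOCC turns $\psi$ into $\psi_i$ with probability $p_i$.
\end{enumerate}
Protocols have finitely many rounds and countably many outcomes. Logarithms are natural, $S_\alpha$ is the R\'enyi entropy, and $\Phi_d$ is a maximally entangled state of rank $d$.

The reflected entropy $S_R(A:B)$ is the entropy of $AA^*$ in the canonical purification $\ket{\sqrt{\rho_{AB}}}$ \cite{DF}. The L-entropy is the geometric mean, over all pairs of parties, of
\begin{equation}\label{ell}
\ell_{AB}=2\min\{S(A),S(B)\}-S_R(A:B).
\end{equation}

We first note that adding entropies to Eq.~\eqref{ell} cannot restore monotonicity. Following the locking example of Ref.~\cite{CW}, let $A=aA'$ with $a$ a qubit, let $C=C_1C_2$, and take
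\begin{equation}
\ket\psi=\tfrac1{\sqrt2}\big(\ket0_a+\ket1_a F_{C_1C_2}\big)\ket{\Phi_d}_{A'C_1}\ket{\Phi_d}_{BC_2},
\end{equation}
where $F$ is the swap. With $X_a$ the Pauli flip, $\sqrt{\rho_{AB}}=(1+X_a\otimes F_{A'B})/2d$. Hence $\rho_{BB^*}$ is the equal mixture of $\Phi_d$ and the maximally mixed state, so $S_R\ge\log d$ and $\ell_{AB}\le\log d$. Measuring $a$ leaves two maximally entangled pairs, for which $\ell_{AB}=2\log d$. The measurement changes $S(A)$ by at most $\log2$ and leaves $S(B)$ and $S(C)$ unchanged. Thus $\ell_{AB}$ plus any fixed linear combination of these entropies increases once $d$ is large.

We therefore turn to a R\'enyi version. For $q\ge2$ parties set
\begin{equation}
m=2^{q-1},\qquad \theta=1-\frac1m .
\end{equation}
Place a vector $\phi$ at the even vertices of the cube $\mathbb F_2^q$ and its complex conjugate at the odd vertices. Contract the $j$th index along every edge in direction $j$, and call the result $Z(\phi)$. Then
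\begin{equation}
\cn{\phi}=Z(\phi)^{1/2m}
\end{equation}
is a norm, which we call the cube norm. For a unit vector, $-2\log\cn{\psi}^2$ is the second R\'enyi multi-entropy $S_2^{(q)}$ of Ref.~\cite{GKS}. For $q=3$ it is equivalent to the $(2,2)$ R\'enyi reflected entropy \cite{PWW,IMN},
\begin{equation}
S_R^{(2,2)}(A:B)=-\log\frac{Z(\psi)}{(\tr\rho_{AB}^2)^2}.
\end{equation}

\textit{A new measure.}---Instead of subtracting the replica quantity from an entropy, we place local weights inside it. In finite dimensions, define
\begin{equation}\label{defN}
N(\psi)=\inf_{\sigma_1,\dots,\sigma_q}\cn{\sigma_1^{-\theta/2}\otimes\cdots\otimes\sigma_q^{-\theta/2}\,\psi}^2 ,
\end{equation}
where the $\sigma_j$ are positive definite density matrices, and
\begin{equation}\label{defLam}
\Lambda(\psi)=\frac{\log N(\psi)}{(q-1)\theta}.
\end{equation}
For separable Hilbert spaces of infinite dimension, $N(\psi)$ is the supremum of $N(\Pi\psi)$ over products $\Pi$ of local projectors of finite rank. Minimization over product references and the normalization by $q-1$ also appear in Ref.~\cite{SE}. The form of Eq.~\eqref{defN} is modeled on the sandwiched R\'enyi mutual information \cite{HT} and on Pietsch factorization of multilinear forms \cite{Pietsch}.

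\begin{theorem}\label{thm1}
For every $q\ge2$, in finite or infinite dimensions:
\begin{enumerate}
\item[(a)] $N$ and $\Lambda$ are invariant under local isometries and do not increase on average under LOCC.
\item[(b)] $\Lambda(\psi\otimes\psi')=\Lambda(\psi)+\Lambda(\psi')$.
\item[(c)] $\Lambda\ge0$, with equality exactly on fully product states.
\item[(d)] For $q\ge3$, part (a) fails if $\theta$ in Eq.~\eqref{defN} is replaced by any smaller positive exponent.
\end{enumerate}
\end{theorem}

The exponent has a simple origin. Each party meets $m$ edges of the cube, and a tensor product of $m$ operators, each raised to the power $1/m=1-\theta$, is concave by the Lieb--Ando theorem. The minimization in Eq.~\eqref{defN} is geodesically convex, so a solution of one matrix equation per party is a global minimum (Lemma~\ref{lem:opt}).

For $q=2$ one finds $\Lambda=S_{2/3}$, and for every $q$ one finds $\Lambda(\GHZ_d)=\log d$. If the marginals have flat spectra and $\sigma_j=\rho_j$ is optimal, then $\log N=\theta\sum_jS(\rho_j)-\frac12S_2^{(q)}$. For three parties this reads
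\begin{equation}\label{flat}
\Lambda=\frac{S(A)+S(B)}2+\frac{S(C)}6-\frac16S_R^{(2,2)}(A:B).
\end{equation}
As in Eq.~\eqref{ell}, a reflected entropy is subtracted from ordinary entropies.

Now consider $n\ge3$ parties. For a partition $P$ of the parties into $q\ge2$ blocks, let $\Lambda_P$ be Eq.~\eqref{defLam} with each block treated as one party. Let $\mathcal F$ be the set of such partitions whose largest block has at least $\min\{n/2,n-2\}$ parties. It contains all bipartitions, and all the triples $(A_i,A_j,\text{rest})$ that enter the L-entropy. The \textit{sandwiched L-entropy} is
\begin{equation}\label{defL}
\cL(\psi)=\Big(\prod_{P\in\mathcal F}\Lambda_P(\psi)\Big)^{1/|\mathcal F|},
\end{equation}
with the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm2}
For every $n\ge3$, in finite or infinite dimensions, $\cL$ satisfies conditions (1)--(3). It takes different values on some pairs of states whose subsystems all have the same spectra. If every party has dimension $d\ge2$, the following also hold.
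\begin{enumerate}
\item[(a)] For $n=3$, $\cL\le\log d$. Equality holds exactly for the states that are equivalent under local unitaries to
\begin{equation}\label{sots}
\sum_k\frac1{\sqrt{d\,n_k}}\sum_{a,b,c=1}^{n_k}\ket{k,ab}\ket{k,bc}\ket{k,ca}
\end{equation}
with $\sum_kn_k^2=d$. These are also exactly the maximizers of the L-entropy.
\item[(b)] For $n\ge4$ and $P\in\mathcal F$, let $k_P$ be the number of parties outside a largest block. Then
\begin{equation}\label{amebound}
\Lambda_P\le\frac{4\theta-1}{2\theta(q-1)}\,k_P\log d .
\end{equation}
The resulting upper bound on $\cL$ is attained exactly by the absolutely maximally entangled (AME) states.
\end{enumerate}
\end{theorem}

For qubits and qutrits, Eq.~\eqref{sots} is the GHZ state. In particular $\cL$ ranks GHZ above W. For $n=4,5$ the AME states are the 2-uniform states, in agreement with Ref.~\cite{BMY}. The simplest isospectral pair consists of the qutrit GHZ state and the totally antisymmetric state of three qutrits. All their one-party marginals are maximally mixed, while $\Lambda$ equals $\log3$ and $\log3-\frac16\log2$, respectively.

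\textit{Random states.}---A Haar random state is a network with one tensor, so its values follow from Theorem~\ref{thm4} below. For $n\ge4$ and large $d$, every $\Lambda_P$ with $P\in\mathcal F$ is within $O(1)$ of the bound \eqref{amebound}, in probability. For $n=3$, the three bipartite factors equal $\log d+O(1)$, but
\begin{equation}\label{haar}
\Lambda_{A:B:C}=\tfrac56\log d+O(1).
\end{equation}
Thus a three-party random state lies below the GHZ state by an amount proportional to $\log d$. Since $\Lambda$ is additive, this gap persists for any number of copies and limits distillation.

\begin{theorem}\label{thm3}
Let $\psi$ be a three-party state in finite dimensions. Suppose that LOCC turns $\psi^{\otimes k}$ into a state $\rho$, and let $F=\bra\chi\rho\ket\chi$ for
$\chi=\GHZ_M\otimes\Phi_{M_1}^{AB}\otimes\Phi_{M_2}^{BC}\otimes\Phi_{M_3}^{CA}$. Then
\begin{equation}
F^{11/2}\le 4\cdot6^9\,\frac{N(\psi)^k}{M^{3/2}M_1M_2M_3}.
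\end{equation}
\end{theorem}

Write $g=k^{-1}\log M$ for the GHZ rate and $e=k^{-1}\log(M_1M_2M_3)$ for the total Bell pair rate. The fidelity decays exponentially in $k$ at any fixed rates that violate
\begin{equation}\label{rate}
\tfrac32g+e\le\log N(\psi).
\end{equation}
For a Haar random state the right side is $\frac54\log d+O(1)$, whereas the subsystem entropies would allow $\frac32\log d$. The bound is not always tight. For a triangle of Bell pairs it gives $g\le2\log2$, while the optimal rate is $\frac32\log2$ \cite{SE}.

\textit{Holography.}---We model a holographic state by a random tensor network \cite{RTN}. Take a finite graph without loops, with $q$ terminals and a set $V$ of bulk vertices, each joined by a path to some terminal. An edge $e$ has dimension $D_e$ and area $\log D_e$. Each bulk vertex carries a tensor of independent standard complex Gaussians, and party $j$ holds the edges that end at terminal $j$. Let $\gamma_j$ be the RT area of party $j$, that is, the minimal area of a cut separating terminal $j$ from the others. Let $\mu$ be the minimal area of a multiway cut, which separates all terminals from each other.

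\begin{theorem}\label{thm4}
For every $\epsilon>0$ there are constants $c$ and $D_0$, depending only on $\epsilon$, $q$ and $|V|$, with the following property. If all $D_e\ge D_0$, then with probability at least $1-\epsilon$ the normalized network state obeys
\begin{equation}\label{dual}
\bigg|\Lambda-\frac1{q-1}\Big(\sum_{j=1}^q\gamma_j-\frac{\mu}{2\theta}\Big)\bigg|\le c .
\end{equation}
\end{theorem}

No uniqueness of the minimal cuts is assumed. That $S_2^{(q)}$ is governed by $\mu$ was shown in Ref.~\cite{PWW} for $q=3$ and in Ref.~\cite{HLN} for all $q$. This gives the upper bound on $\Lambda$. The new step is the lower bound, which must hold for all weights $\sigma_j$, including those that depend on the random tensors. Applying the theorem to each $P\in\mathcal F$ gives the geometric dual of $\cL$.

For three parties, let $G=\mu-\frac12\sum_j\gamma_j$ be the geometric value of the genuine multi-entropy \cite{IN}. Equations~\eqref{rate} and \eqref{dual} give
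\begin{equation}
\tfrac32g+e\le\tfrac12\sum_j\gamma_j-\tfrac12G+O(1).
\end{equation}
The first term on the right is the entropic bound. Every LOCC protocol, acting on any number of copies, therefore falls short of that bound by at least $G/2-O(1)$ per copy.

As an example, consider the three-boundary wormhole model of evaporation \cite{AEH} used in Ref.~\cite{BMY}. We represent it by one tensor, with legs of area $b$ for the black hole and $r$ for each of the two radiation systems. Then $\mu=r+\min\{r,b\}$ and, up to $O(1)$,
\begin{equation}
\Lambda_{R_1:R_2:B}=
\begin{cases}
4r/3, & b\ge2r,\\
r/3+b/2, & r\le b\le2r,\\
2r/3+b/6, & b\le r.
\end{cases}
\end{equation}
To leading order, $\cL=(r^2\min\{b,2r\}\,\Lambda_{R_1:R_2:B})^{1/4}$. This Page curve has the same three phases as that of Ref.~\cite{BMY} and vanishes at both ends of the evaporation. Unlike the L-entropy, it is positive before the Page time. This is what monotonicity calls for: a black hole that is maximally entangled with both radiation systems can distribute a GHZ state by teleportation.

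\textit{GME at finite temperature.}---The thermal 2-uniform states of Ref.~\cite{BMY} have $\rho_{AB}=\rho_A\otimes\rho_B$ with thermal factors. Up to an isometry on the remaining parties, such a state is a product of two thermofield doubles. Additivity and Eq.~\eqref{twoparty} then give
\begin{equation}
\Lambda_{A:B:\text{rest}}=\tfrac23\big[S_{1/2}(\rho_A)+S_{1/2}(\rho_B)\big].
\end{equation}
For a general state in infinite dimensions,
\begin{equation}\label{finite}
\Lambda\le\frac1{q-1}\sum_jS_\alpha(\rho_j),\qquad\alpha=\frac1{1+q\theta}.
\end{equation}
Hence $\cL$ is finite whenever the subsystems have finite R\'enyi entropies of every positive order, as for Gaussian states of finitely many modes.

\textit{Conclusion.}---We have constructed a faithful GME monotone for any number of parties that keeps the maximizers of the L-entropy, distinguishes isospectral states and has a geometric dual. The entanglement wedge cross section in the dual of the L-entropy is replaced by the minimal multiway cut. We proved this dual for random tensor networks. Its derivation from a gravitational path integral, where the spectra are not flat and the weights $\sigma_j$ must be optimized, remains open.

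\onecolumngrid
\newpage
\begin{center}\textbf{\large Supplementary Material}\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{Supp.\arabic{section}}

Hilbert spaces are finite dimensional except in Sec.~\ref{sec:inf}. We apply Eq.~\eqref{defN} also to unnormalized vectors, so that $N(c\psi)=|c|^2N(\psi)$. Schatten norms are written $\|\cdot\|_p$, and $e_1,\dots,e_q$ is the standard basis of $\mathbb F_2^q$.

\section{The cube norm}

Let $\langle(\phi_x)\rangle$ denote the cube contraction with a possibly different vector $\phi_x$ at each vertex $x$, conjugated at odd vertices. Different edges may carry different spaces. Cutting all edges in direction $j$ writes this number as an inner product of the two facets $x_j=0$ and $x_j=1$. The Cauchy--Schwarz inequality bounds it by the geometric mean of two contractions, in each of which one facet is mirrored onto the other. Repeating this for $j=1,\dots,q$ gives
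\begin{equation}\label{GCS}
|\langle(\phi_x)\rangle|\le\prod_x\cn{\phi_x}.
\end{equation}
This is the reflection argument of Gowers \cite{Gowers}; see also Refs.~\cite{CL,GJK}. Expanding $Z(\phi+\phi')$ and applying Eq.~\eqref{GCS} gives the triangle inequality. For any unit product vector $a$,
\begin{equation}\label{sandwich}
|\braket{a|\phi}|\le\cn\phi\le\|\phi\| .
\end{equation}
The first bound is Eq.~\eqref{GCS} with $a$ at all vertices but one. The second holds because $Z(\phi)$ is the expectation value of a permutation operator in $\phi^{\otimes m}$. In particular $\cn\cdot$ is a norm.

Let $\Theta_j(\phi)$ be the contraction of the facet $x_j=0$, with its $m$ indices of party $j$ left open. Then $Z(\phi)=\|\Theta_j(\phi)\|^2$. For an operator $W$, let $W^\boxtimes$ act as $W$ on the open indices at even vertices and as $\overline W$ on those at odd vertices. If $K$ acts on party $j$, then
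\begin{equation}\label{facet}
Z(K\phi)=\bra{\Theta_j(\phi)}(K^\dagger K)^\boxtimes\ket{\Theta_j(\phi)} .
\end{equation}
Hence the norm is invariant under local isometries, and $\cn{K\phi}\le\|K\|_\infty\cn\phi$.

Three further facts follow from the definition. The norm is multiplicative under tensor products taken party by party. Adding a one-dimensional party doubles the cube and leaves the norm unchanged. For $q=2$ it is the Schatten 4-norm, and for $q=3$, $Z(\phi)$ is the sum of the fourth powers of the operator Schmidt coefficients of $\tr_C\ket\phi\!\bra\phi$.

We will use the equivalent definition
\begin{equation}\label{fact}
N(\psi)=\inf\Big\{\cn\phi^2\prod_j\|X_j\|_{2/\theta}^2\ :\ \psi=(X_1\otimes\cdots\otimes X_q)\phi\Big\},
\end{equation}
where the $X_j$ are linear maps with arbitrary finite-dimensional domains. The choice $X_j=\sigma_j^{\theta/2}$ shows that the right side is at most $N$. Conversely, normalize $\|X_j\|_{2/\theta}=1$, let $d_j$ be the dimension of party $j$, and put $\sigma_j=[(X_jX_j^\dagger)^{1/\theta}+\delta]/(1+\delta d_j)$. Then $\|\sigma_j^{-\theta/2}X_j\|_\infty\le(1+\delta d_j)^{\theta/2}$, and $\delta\to0$ gives the other inequality.

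By Eq.~\eqref{fact}, $N$ does not increase under local contractions and is invariant under local isometries. Taking each $X_j$ to be the support projector of the marginal $\rho_j$ gives
\begin{equation}\label{rankbound}
N(\psi)\le\cn\psi^2\prod_j(\operatorname{rank}\rho_j)^\theta .
\end{equation}

\section{Monotonicity}\label{sec:mono}

Let $K_i$ be finitely many operators on party $j$ with $\sum_iK_i^\dagger K_i\le1$. We show that
\begin{equation}\label{mono}
\sum_iN(K_i\psi)\le N(\psi).
\end{equation}
Fix positive definite density matrices $\sigma_1,\dots,\sigma_q$ and write $\psi=\bigotimes_k\sigma_k^{\theta/2}\phi$. Define
\begin{equation}
\xi=\sigma_j^{-1/2m}\phi,\qquad H_i=\sigma_j^{1/2}K_i^\dagger K_i\,\sigma_j^{1/2},\qquad\text{so that}\quad\sum_iH_i\le\sigma_j .
\end{equation}
Take polar decompositions $K_i\sigma_j^{1/2}=V_iH_i^{1/2}$. Since $\frac12=\frac\theta2+\frac1{2m}$,
\begin{equation}
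K_i\psi=\Big(V_iH_i^{\theta/2}\otimes\bigotimes_{k\ne j}\sigma_k^{\theta/2}\Big)\,H_i^{1/2m}\xi .
\end{equation}
Equations~\eqref{fact} and \eqref{facet} then give
\begin{equation}
N(K_i\psi)\le(\tr H_i)^\theta\,z(H_i)^{1/m},\qquad z(H)=\bra{\Theta_j(\xi)}(H^{1/m})^\boxtimes\ket{\Theta_j(\xi)} .
\end{equation}

The Lieb--Ando theorem \cite{Ando} states that $(A_1,\dots,A_m)\mapsto A_1^{1/m}\otimes\cdots\otimes A_m^{1/m}$ is jointly concave on positive semidefinite matrices. The map $H\mapsto\overline H$ is real linear and preserves positivity, so $z$ is concave. It is also nonnegative and homogeneous of degree one, and therefore superadditive and increasing. It follows that $\sum_iz(H_i)\le z(\sigma_j)=Z(\phi)$. Because $\theta+1/m=1$, H\"older's inequality gives
\begin{equation}
\sum_iN(K_i\psi)\le\Big(\sum_i\tr H_i\Big)^\theta\Big(\sum_iz(H_i)\Big)^{1/m}\le\cn\phi^2 .
\end{equation}
The infimum over the $\sigma_k$ proves Eq.~\eqref{mono}. Countably many outcomes follow by taking partial sums.

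Since $N(K_i\psi)=p_iN(\psi_i)$, iteration over the rounds of a protocol gives $\sum_ip_iN(\psi_i)\le N(\psi)$. Concavity of the logarithm gives the same inequality for $\Lambda$. This proves Theorem~\ref{thm1}(a).

\section{Additivity}\label{sec:add}

For $\phi\ne0$, let $\omega_j(\phi)$ be the reduced density matrix of $\Theta_j(\phi)/\|\Theta_j(\phi)\|$ on the open index at the origin. The $m$ open indices are equivalent under translations of the facet, with a complex conjugation for odd translations. So Eq.~\eqref{facet} gives, for Hermitian $H$ acting on party $j$,
\begin{equation}\label{grad}
\frac{d}{dt}\log\cn{e^{tH}\phi}\Big|_{t=0}=\tr[H\omega_j(\phi)] .
\end{equation}
By construction, $\omega_j(\phi\otimes\phi')=\omega_j(\phi)\otimes\omega_j(\phi')$. The next lemma is a convexity argument of Kempf--Ness type \cite{KN}.

\begin{lemma}\label{lem:opt}
Suppose that all one-party marginals of $\psi$ have full rank. Then the infimum in Eq.~\eqref{defN} is attained. Positive definite density matrices $\sigma_j$ attain it if and only if
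\begin{equation}\label{crit}
\omega_j(\phi)=\sigma_j\quad\text{for all }j,\qquad\text{where }\phi=\bigotimes_k\sigma_k^{-\theta/2}\psi .
\end{equation}
The same holds with $\theta$ replaced by any exponent in $(0,1]$.
\end{lemma}

\begin{proof}
Each $\sigma_k^{\theta/2}$ is a contraction, so $\cn\phi\ge\cn{\sigma_j^{-\theta/2}\psi}$. As $\rho_j$ has full rank, this diverges when an eigenvalue of $\sigma_j$ tends to zero. The infimum is therefore attained.

By Eqs.~\eqref{defN} and \eqref{fact}, $\frac12\log N(\psi)$ is the infimum over invertible matrices $g_j$ of
\begin{equation}
f(g)=\log\cn{\textstyle\bigotimes_jg_j\psi}+\sum_j\log\|g_j^{-1}\|_{2/\theta}.
\end{equation}
Take Hermitian $H_j$. The functions $z\mapsto\bigotimes_je^{zH_j}g_j\psi$ and $z\mapsto g_j^{-1}e^{-zH_j}$ are entire, and their norms depend only on $\operatorname{Re}z$. By the three-lines theorem, $t\mapsto f(e^{tH}g)$ is convex. Moreover, $f$ is invariant under $g_j\mapsto U_jg_j$ for unitaries $U_j$, and every invertible matrix has the form $U_je^{H_j}g_j$. Hence $g$ is a global minimum exactly when the derivative at $t=0$ vanishes for all $H_j$. At $g_j=\sigma_j^{-\theta/2}$, the derivative of $\log\|g_j^{-1}e^{-tH_j}\|_{2/\theta}$ is $-\tr H_j\sigma_j$. With Eq.~\eqref{grad}, the total derivative is $\sum_j\tr H_j[\omega_j(\phi)-\sigma_j]$.
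\end{proof}

To prove Theorem~\ref{thm1}(b), restrict each party to the support of its marginal, and choose optimal weights $\sigma_j$ for $\psi$ and $\sigma_j'$ for $\psi'$. The weights $\sigma_j\otimes\sigma_j'$ satisfy Eq.~\eqref{crit} for $\psi\otimes\psi'$, so they are optimal. Thus $N(\psi\otimes\psi')=N(\psi)N(\psi')$.

The lemma also gives explicit values. For $\GHZ_d$ we have $Z=d^{1-m}$ and $\omega_j=1/d$, so $N=d^{q\theta}d^{-\theta}$ and $\Lambda=\log d$. Next let two parties share $\sum_k\sqrt{\lambda_k}\ket{kk}$, with all other parties unentangled. For weights proportional to $\lambda^\beta$ on both parties, $\omega_j$ is proportional to $\lambda^{2-4\beta\theta}$. Equation~\eqref{crit} holds for $\beta=2/(1+4\theta)$, and so
\begin{equation}\label{twoparty}
N=\Big(\sum_k\lambda_k^\beta\Big)^{2\theta+1/2},\qquad\beta=\frac2{1+4\theta}<1 .
\end{equation}
This gives $\Lambda=S_{2/3}$ for $q=2$, and $\log N=S_{1/2}$ for $q=3$. For every $q$ it gives $N=1$ on unit product vectors and $N(\Phi_d)=d^{2\theta-1/2}$.

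\section{Faithfulness and the critical exponent}\label{sec:faith}

Measuring every party in a basis produces product states, so monotonicity gives $N\ge1$ on all unit vectors.

Now suppose that $\psi$ is not fully product. As in Ref.~\cite{CHS}, choose local bases in which $\ket{0\cdots0}$ has maximal overlap with $\psi$ among unit product vectors. By maximality, all coefficients with exactly one nonzero index vanish. Among the nonvanishing coefficients other than $\psi_{0\cdots0}$, choose one whose set $J$ of nonzero indices is smallest. Then $|J|\ge2$, and after relabeling we may take those indices to equal 1. Project the parties outside $J$ onto $\ket0$, and those in $J$ onto the span of $\ket0$ and $\ket1$. By minimality, the result on $J$ is $c\ket{0\cdots0}+c'\ket{1\cdots1}$ with $cc'\ne0$. Projecting all but two parties of $J$ onto $\ket0+\ket1$ leaves an entangled pair. So LOCC produces, with positive probability, a state with $N>1$ by Eq.~\eqref{twoparty}. All other outcomes have $N\ge1$, and hence $N(\psi)>1$. This proves Theorem~\ref{thm1}(c).

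For part (d), let $q\ge3$ and $0<\vartheta<\theta$. Write $N_\vartheta$ for Eq.~\eqref{defN} with exponent $\vartheta$. Lemma~\ref{lem:opt} gives $N_\vartheta(\GHZ_d)=d^{q\vartheta-\theta}$. Let $u_1,\dots,u_{2d}$ list the computational and Fourier bases of $\mathbb C^d$, and put
\begin{equation}
\psi=\frac1{\sqrt{2d}}\sum_{b=1}^{2d}\ket b\otimes\ket{u_b}^{\otimes(q-1)} .
\end{equation}
If the first party measures which basis $b$ belongs to, either outcome is equivalent to $\GHZ_d$ under local isometries. So $\psi\to\GHZ_d$ deterministically. Computing $\|\Theta_1\|^2$ gives
\begin{equation}
Z(\psi)=(2d)^{-m}\sum_{(b_x)}\ \prod_{\{x,y\}}|\braket{u_{b_x}|u_{b_y}}|^2 ,
\end{equation}
where $x$ runs over the vertices and $\{x,y\}$ over the edges of the $(q-1)$-cube.

Group the terms by the basis used at each vertex. Terms that use a single basis contribute $2d$ in total. Any other pattern splits the cube into $k\ge2$ connected components on which the basis is constant. The label $b_x$ must be constant on each component, which leaves $d^k$ choices. The $(q-1)$-cube has no bridge, so each component has at least two boundary edges. There are therefore at least $k$ edges between different bases, and each contributes $1/d$. Every such pattern thus contributes at most 1, and $Z(\psi)\le(2d)^{-m}(2d+2^m)$. The analogue of Eq.~\eqref{rankbound} now gives
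\begin{equation}
N_\vartheta(\psi)\le2^{\vartheta-\theta}\big(1+2^{m-1}/d\big)^{1/m}\,N_\vartheta(\GHZ_d),
\end{equation}
which is strictly less than $N_\vartheta(\GHZ_d)$ for large $d$.

\section{Infinite dimensions}\label{sec:inf}

On a fixed finite-dimensional space, $N$ is lower semicontinuous. Indeed, let $\psi_k\to\psi$ with $N(\psi_k)\to c<\infty$. Write $\psi_k=\bigotimes_j\sigma_{j,k}^{\theta/2}\phi_k$ with $\cn{\phi_k}^2\to c$. A subsequence of these factorizations converges, and Eq.~\eqref{fact} gives $N(\psi)\le c$.

In infinite dimensions, let $\Pi_k$ be finite-rank product projectors with $\Pi_k\psi\to\psi$. For any finite-rank product projector $\Pi$ we have $N(\Pi\psi)\le\liminf_kN(\Pi\Pi_k\psi)\le\liminf_kN(\Pi_k\psi)$. Therefore
\begin{equation}\label{limit}
N(\psi)=\lim_kN(\Pi_k\psi).
\end{equation}
Additivity, invariance under local isometries, Eq.~\eqref{twoparty} and the bound $N\ge1$ pass to this limit.

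To extend Eq.~\eqref{mono}, fix finitely many outcomes $i$ and finite-rank product projectors $\Pi^{(i)}$. Choose a finite-rank product projector $\Pi$ whose $j$th factor contains the ranges of all $K_i^\dagger\Pi_j^{(i)}$, and whose other factors dominate those of all $\Pi^{(i)}$. Then $\Pi^{(i)}K_i\psi=\Pi^{(i)}K_i\Pi\psi$, and the finite-dimensional result gives
\begin{equation}
\sum_iN(\Pi^{(i)}K_i\psi)\le\sum_iN(\Pi_j^{(i)}K_i\Pi\psi)\le N(\Pi\psi)\le N(\psi).
\end{equation}
Taking suprema proves Eq.~\eqref{mono}. The set of product vectors is closed, so if $\psi$ is not a product then some $\Pi\psi$ is not. Section~\ref{sec:faith} and monotonicity then give $N(\psi)>1$. This completes the proof of Theorem~\ref{thm1}.

For Eq.~\eqref{finite}, assume that each $T_j=\tr\rho_j^\alpha$ is finite. Put $\sigma_j=\rho_j^\alpha/T_j$ and $\phi=\bigotimes_j\sigma_j^{-\theta/2}\psi$, working on the supports. H\"older's inequality for commuting operators gives
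\begin{equation}
\|\phi\|^2\le\prod_j\big(\tr\rho_j\sigma_j^{-q\theta}\big)^{1/q}=\prod_jT_j^{1/q\alpha}=\exp\Big[\theta\sum_jS_\alpha(\rho_j)\Big].
\end{equation}
Take $\Pi_k$ in Eq.~\eqref{limit} to be products of spectral projectors of the $\rho_j$. Equations~\eqref{fact} and \eqref{sandwich} give $N(\Pi_k\psi)\le\|\phi\|^2$, which proves the claim.

\section{Properties of the sandwiched L-entropy}

Here we prove Theorem~\ref{thm2}.

\textit{Conditions (1)--(3).} If $\psi$ is biseparable, a bipartite factor in Eq.~\eqref{defL} vanishes. Otherwise $\psi$ is not a product over any partition, and every factor is positive by Theorem~\ref{thm1}(c). Each factor is invariant under local unitaries. An $n$-party LOCC protocol is also LOCC for the blocks of any partition, so H\"older's inequality gives
\begin{equation}
\sum_ip_i\cL(\psi_i)\le\prod_{P\in\mathcal F}\Big(\sum_ip_i\Lambda_P(\psi_i)\Big)^{1/|\mathcal F|}\le\cL(\psi)
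\end{equation}
when all $\Lambda_P(\psi)$ are finite. If one of them is zero, it is zero on every outcome. In the remaining case $\cL(\psi)=\infty$, and there is nothing to prove.

\textit{Isospectral states.} Let $\varepsilon$ be the antisymmetric state of three qutrits. Its marginal $\rho_{AB}=(1-F)/6$ has operator Schmidt coefficients $1/3$ once and $1/6$ eight times. Hence $Z(\varepsilon)=1/54$, while $Z(\GHZ_3)=1/27$ for the three-party qutrit GHZ state. For both states $\omega_j=1/3$ by symmetry, so uniform weights are optimal. This gives the values quoted in the main text. It also shows that $N(\varepsilon)<N(\GHZ_3)$ for every $q\ge3$ when the additional parties are trivial.

For general $n$, give either state to parties $1,2,3$, and tensor it with an $n$-qubit GHZ state. The two resulting states have the same spectra on all subsystems, and all their factors $\Lambda_P$ are positive. By additivity, the factors agree unless $P$ separates $1,2,3$ from each other, in which case the factor is smaller for $\varepsilon$. Since $\mathcal F$ contains such a partition, the values of $\cL$ differ.

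\textit{Four or more parties.} Fix $P\in\mathcal F$. Consider the state in which a largest block shares with every other block $X$ a maximally entangled state of rank $d^{|X|}$. By teleportation, it can be converted into any state of the $n$ qudits. Its value of $\Lambda_P$ is the right side of Eq.~\eqref{amebound}, by additivity and Eq.~\eqref{twoparty}. This proves the bound. Since $k_P\le n/2$, an AME state is equivalent to this state under isometries on the blocks, and it saturates every factor. Conversely, saturation of all bipartite factors means that $S_{2/3}(X)=|X|\log d$ whenever $|X|\le n/2$, which is the AME condition.

\textit{Three parties.} Now $\theta=3/4$. Working on the supports of the marginals, we first show that
\begin{equation}\label{finner}
Z\big(\rho_A^{-1/8}\otimes\rho_B^{-1/8}\otimes\rho_C^{-1/8}\,\psi\big)\le1 .
\end{equation}
Let $h(z)$ be the cube contraction of $\psi$ with $\rho_j^{-z_e}$ inserted on each edge $e$ of direction $j$. This is an entire function of twelve complex variables. By the three-lines theorem, $\log\sup_{\operatorname{Re}z=s}|h(z)|$ is convex in $s$.

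Choose a pair of antipodal vertices. Set $s_e=1/2$ on the six edges that touch them, and $s_e=0$ on the other six. Each of the remaining six vertices then meets exactly one weighted edge. The tensor $\rho_j^{-1/2}\psi$ is an isometry from its $j$th index to its other two indices, and the imaginary parts of $z$ only insert unitaries. Thus $h(z)$ is the inner product of two unit vectors, each obtained by applying three isometries to one of the two antipodal tensors. Hence $|h(z)|\le1$. The average of $s$ over the four antipodal pairs is $s_e=1/4$ on every edge, and convexity gives Eq.~\eqref{finner}.

Taking $X_j=\rho_j^{1/8}$ in Eq.~\eqref{fact}, we obtain
\begin{equation}
\Lambda_{A:B:C}\le\tfrac13\big[S_{1/3}(A)+S_{1/3}(B)+S_{1/3}(C)\big]\le\log d .
\end{equation}
The three bipartite factors are also at most $\log d$, so $\cL\le\log d$.

Suppose that equality holds. Then all marginals are maximally mixed, and Eq.~\eqref{rankbound} forces $Z(\psi)\ge d^{-3}$. Let $T$ be the map with Choi matrix $d\rho_{AB}$. It is completely positive, unital and trace preserving. Its singular values $t_k$, for the Hilbert--Schmidt inner product, are at most 1 by the Schwarz inequality $T(X)^\dagger T(X)\le T(X^\dagger X)$. They also satisfy
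\begin{equation}
\sum_kt_k^2=d^2\tr\rho_{AB}^2=d,\qquad\sum_kt_k^4=d^4Z(\psi)\ge d .
\end{equation}
So each $t_k$ is 0 or 1. Let $\mathcal A=\{X:\|T(X)\|_2=\|X\|_2\}$, so that $T$ vanishes on the orthogonal complement of $\mathcal A$. Comparing traces shows that the Schwarz inequality is an equality for $X$ and $X^\dagger$ exactly when $X\in\mathcal A$. By Choi's theorem on multiplicative domains \cite{Choi}, $\mathcal A$ is a unital $*$-algebra on which $T$ is a homomorphism.

Write $\mathcal A\cong\bigoplus_kM_{n_k}\otimes1_{m_k}$. Since $T$ preserves the trace, its restriction to $\mathcal A$ is unitarily conjugate to the inclusion. Thus $T$ is the orthogonal projection onto $\mathcal A$ followed by a unitary conjugation. Up to local unitaries,
\begin{equation}
\rho_{AB}=\bigoplus_k\frac{n_km_k}d\,\ket{\Phi_{n_k}}\!\bra{\Phi_{n_k}}\otimes\frac{1_{m_k}}{m_k}\otimes\frac{1_{m_k}}{m_k}.
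\end{equation}
Its nonzero eigenvalues $n_k/(m_kd)$ must equal $1/d$, so $m_k=n_k$. Purifying gives Eq.~\eqref{sots}.

Conversely, the state \eqref{sots} has maximally mixed marginals. Its $k$th block contributes $n_k^2/d^4$ to $Z$ and has a uniform $\omega_j$ on a space of dimension $n_k^2$. So $Z=d^{-3}$ and $\omega_j=1/d$ for the whole state. Lemma~\ref{lem:opt} gives $N=d^{3/2}$ and $\cL=\log d$.

Finally, the bound $S_R\ge I(A:B)$ \cite{DF} gives $\ell_{AB}\le S(C)-|S(A)-S(B)|\le\log d$. The L-entropy therefore equals $\log d$ exactly when all marginals are maximally mixed and $S_R=I$ for every pair. Reference~\cite{Zou} proves that $S_R(A:B)=I(A:B)$ if and only if $\psi$ is a sum of triangle states. This means a superposition, with weights $p_k$ and locally orthogonal supports, of products of three bipartite pure states on $AB$, $BC$ and $CA$. The marginals are maximally mixed exactly when these bipartite states are maximally entangled, with ranks obeying $a_kb_k=b_kc_k=c_ka_k=p_kd$. This is again Eq.~\eqref{sots}.

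\section{Distillation}

Theorems~\ref{thm3} and \ref{thm4} both use the following lower bound on $N$.

\begin{lemma}\label{lem:stable}
Let $\chi$ be a unit vector whose marginals satisfy $\tr\chi_j^2\le1/r_j$, and suppose that $|\braket{\chi|\phi}|\le B\cn\phi$ for all $\phi$. Then every unit vector $\eta$, with $f=|\braket{\chi|\eta}|$, satisfies
\begin{equation}
N(\eta)\ge\frac{f^2}{4B^2}\Big(\frac f{2q}\Big)^{4q\theta}\prod_jr_j^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Assume $f>0$ and put $\kappa=(2q/f)^4$. Write $\eta=\bigotimes_j\sigma_j^{\theta/2}\phi$ with arbitrary positive definite density matrices $\sigma_j$. Let $Q_j$ project onto the eigenvalues of $\sigma_j$ above $\kappa/r_j$, and let $\Pi=\bigotimes_j(1-Q_j)$. The rank of $Q_j$ is at most $r_j/\kappa$, so
\begin{equation}
\|Q_j\chi\|^2=\tr Q_j\chi_j\le\big(\tr Q_j\,\tr\chi_j^2\big)^{1/2}\le\kappa^{-1/2}.
\end{equation}
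Hence $\|\chi-\Pi\chi\|\le q\kappa^{-1/4}=f/2$. It follows that
\begin{equation}
\frac f2\le|\braket{\chi|\Pi\eta}|\le B\cn{\Pi\eta}\le B\,\cn\phi\prod_j(\kappa/r_j)^{\theta/2}.
\end{equation}
Squaring and taking the infimum over the $\sigma_j$ proves the lemma.
\end{proof}

Let $\chi$ be the target state of Theorem~\ref{thm3}. The cube contraction with $\phi$ at the origin and $\chi$ at all other vertices equals $Z(\chi)\braket{\chi|\phi}$. This is immediate for a GHZ state and for a maximally entangled pair, and the contraction of the seven copies of $\chi$ is multiplicative under tensor products. By Eq.~\eqref{GCS} we may take $B=1/\cn\chi$. With $r_j$ the ranks of the flat marginals of $\chi$,
\begin{equation}
B^{-2}\prod_jr_j^{3/4}=M^{3/2}M_1M_2M_3 .
\end{equation}
Refine the protocol, by measuring all discarded systems, so that it outputs pure states $\eta_i$ with probabilities $p_i$. Put $f_i=|\braket{\chi|\eta_i}|$, so that $F=\sum_ip_if_i^2$. Theorem~\ref{thm1}, Lemma~\ref{lem:stable} and Jensen's inequality give
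\begin{equation}
N(\psi)^k\ge\sum_ip_iN(\eta_i)\ge\frac{M^{3/2}M_1M_2M_3}{4\cdot6^9}\sum_ip_if_i^{11}\ge\frac{M^{3/2}M_1M_2M_3}{4\cdot6^9}\,F^{11/2},
\end{equation}
which is Theorem~\ref{thm3}.

\section{Random tensor networks}

Let $\Psi$ be the unnormalized network state, with each edge contracted by $\sum_a\ket{aa}$, and let $\psi=\Psi/\|\Psi\|$. Put $\cD=\prod_eD_e$. For a set $U$ of vertices, $w(\partial U)$ denotes the total area of the edges leaving $U$. Throughout, $C$ denotes constants that depend only on $\epsilon$, $q$ and $|V|$.

The following moment bound is the multiway cut result of Refs.~\cite{PWW,HLN} in the form we need. We include a short proof by reflection. It does not require the graph to be connected.

\begin{lemma}\label{lem:moment}
$\mathbb E\,Z(\Psi)\le(m!)^{|V|}\,\cD^m\,e^{-m\mu/2}$.
\end{lemma}

\begin{proof}
By Wick's theorem,
\begin{equation}
\mathbb E\,Z(\Psi)=\sum_{(\pi_v)}\ \prod_{e=\{u,v\}}D_e^{\,c(\pi_u,\pi_v)} .
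\end{equation}
For each bulk vertex, $\pi_v$ runs over the $m!$ perfect matchings between the even and odd vertices of the cube. Terminal $j$ carries the matching $x\leftrightarrow x+e_j$. The exponent $c(\pi,\pi')$ is the number of cycles in the union of the two matchings, where a common pair counts as a cycle.

Fix a direction $j$ and $s\in\{0,1\}$. Define $\pi^s$ by keeping the pairs of $\pi$ that lie inside the facet $x_j=s$, adding their mirror images, and matching each remaining $x$ with $x+e_j$. This does not change the matchings at the terminals. A cycle of $\pi\cup\pi'$ that lies inside the facet $x_j=s$ gives two cycles of $\pi^s\cup\pi'^s$. A cycle that meets both facets contains a maximal path in each, and such a path closes up with its mirror image. Therefore
\begin{equation}
2c(\pi,\pi')\le c(\pi^0,\pi'^0)+c(\pi^1,\pi'^1).
\end{equation}
For one of the two values of $s$, replacing every $\pi_v$ by $\pi_v^s$ thus does not decrease the term in the sum.

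Do this successively for $j=1,\dots,q$. Each step makes all matchings invariant under translation by $e_j$ and preserves the invariances obtained earlier. Hence the largest term is attained by matchings of the form $x\leftrightarrow x+y_v$ with $y_v\in\mathbb F_2^q$. For these, $c=m$ if $y_u=y_v$ and $c=m/2$ otherwise. The edges with $y_u\ne y_v$ separate the terminals from each other, so their total area is at least $\mu$.
\end{proof}

\textit{Norm and marginals.} Wick's theorem also gives
\begin{equation}
\mathbb E\|\Psi\|^2=\cD,\qquad
\mathbb E\|\Psi\|^4=\cD^2\sum_{U\subseteq V}e^{-w(\partial U)},\qquad
\mathbb E\tr\Psi_j^2=\cD^2\sum_{U\subseteq V}e^{-w(\partial(U\cup\{j\}))}\le2^{|V|}\cD^2e^{-\gamma_j},
\end{equation}
where $\Psi_j$ is the unnormalized marginal. Every nonempty $U\subseteq V$ has an edge leaving it, so the variance of $\|\Psi\|^2$ is at most $2^{|V|}\cD^2/D_0$. Choose $D_0$ large. By the Chebyshev and Markov inequalities and Lemma~\ref{lem:moment}, with probability at least $1-\epsilon/2$,
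\begin{equation}\label{good}
\|\Psi\|^2\ge\cD/2,\qquad\tr\rho_j^2\le Ce^{-\gamma_j}\ \text{ for all }j,\qquad\cn\psi^2\le Ce^{-\mu/2}.
\end{equation}

\textit{Upper bound.} Cutting the network along a minimal cut shows that $\operatorname{rank}\rho_j\le e^{\gamma_j}$. Equations~\eqref{rankbound} and \eqref{good} give
\begin{equation}\label{upper}
\log N(\psi)\le\theta\sum_j\gamma_j-\frac\mu2+C .
\end{equation}

\textit{Lower bound.} Let $U_1,\dots,U_q$ be the regions of a minimal multiway cut, with terminal $j$ in $U_j$. Let $E_{jk}$ be the set of edges between $U_j$ and $U_k$, and let $w_{jk}$ be its area, so that $\sum_{j<k}w_{jk}=\mu$.

For each $j$, form a new network by keeping the edges that touch $U_j$ and contracting each $U_k$, $k\ne j$, into terminal $k$. Its state $\Psi^{(j)}$ is a $q$-party vector. Party $j$ holds its original space, and party $k\ne j$ holds the edges $E_{jk}$. The minimal multiway cut of this network has area $\mu_j=\sum_{k\ne j}w_{jk}$, since a cheaper assignment of the vertices of $U_j$ would give a cheaper cut of the original network. Let $\cD_j$ be the product of its edge dimensions. Each cut edge belongs to two of the new networks, so
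\begin{equation}
\prod_j\cD_j=\cD e^\mu,\qquad\sum_j\mu_j=2\mu .
\end{equation}
Apply Lemma~\ref{lem:moment} and Markov's inequality to each $\Psi^{(j)}$. With probability at least $1-\epsilon/2$,
\begin{equation}\label{pieces}
\prod_j\cn{\Psi^{(j)}}\le C\prod_j\cD_j^{1/2}e^{-\mu_j/4}=C\,\cD^{1/2}.
\end{equation}

We now write an arbitrary overlap $\braket{\Psi|\phi}$ as a cube contraction. Place $\phi$ at the origin and $\Psi^{(j)}$ at the vertex $e_j$. At $e_j+e_k$, place the unnormalized maximally entangled vector between parties $j$ and $k$ on the space of $E_{jk}$. Its cube norm is $e^{w_{jk}/4}$. At all other vertices place the scalar 1, with one-dimensional spaces on their edges. The edge from the origin to $e_j$ contracts the $j$th index of $\phi$ with that of $\overline{\Psi^{(j)}}$. The path from $e_j$ through $e_j+e_k$ to $e_k$ glues $\overline{\Psi^{(j)}}$ to $\overline{\Psi^{(k)}}$ along $E_{jk}$. The contraction is therefore $\braket{\Psi|\phi}$, and Eq.~\eqref{GCS} gives
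\begin{equation}
|\braket{\Psi|\phi}|\le\cn\phi\;e^{\mu/4}\prod_j\cn{\Psi^{(j)}}\qquad\text{for all }\phi .
\end{equation}
When Eqs.~\eqref{good} and \eqref{pieces} both hold, Lemma~\ref{lem:stable} applies with $\chi=\eta=\psi$, $B=Ce^{\mu/4}$ and $r_j=e^{\gamma_j}/C$. It gives
\begin{equation}
\log N(\psi)\ge\theta\sum_j\gamma_j-\frac\mu2-C .
\end{equation}
Combining this with Eq.~\eqref{upper} and dividing by $(q-1)\theta$ proves Theorem~\ref{thm4}.

\end{document}
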